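# The largest condensate fraction of a homogeneous Bose gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the condensate fraction $f$ of a three-dimensional Bose gas can be made, at low temperature, by choosing the interaction. For the exact Gibbs state with an arbitrary potential, we prove that $1-f\ge b_*(fT^*)^{3/2}$ in the thermodynamic limit. Here $T^*$ is the reduced temperature and $b_*\simeq0.0903$ is an explicit integral; the corresponding constant in Roepstorff's bound is $0.0586$. We then construct a pair potential that attains $f=1-(b_*+o(1))(T^*)^{3/2}$ when the box size and the density grow together. This exceeds the maximum $1-0.1005\,(T^*)^{3/2}$ predicted for contact interactions by the self-consistent Popov approximation. In a box of fixed size we solve the optimization over all potentials for large particle number, and show that the optimal excitation spectrum is unique.

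---

In an ideal Bose gas of density $n$ and particle mass $m$, temperature is the only cause of condensate depletion. Below the transition the condensate fraction is $f=1-b_0(T^*)^{3/2}$, where $T^*=mk_BT/(\hbar^2n^{2/3})$ and $b_0=\zeta(3/2)/(2\pi)^{3/2}\simeq0.1659$.

Repulsion makes thermal excitations more costly, but it also expels particles from the condensate at zero temperature. The competition produces a maximum of $f$ as a function of the coupling, found by Yukalov and Yukalova [1] in a Hartree-Fock-Bogoliubov scheme. Vianello and Salasnich [2] located it numerically in a self-consistent Popov approximation. For a contact interaction with scattering length $a_s$ and gas parameter $\gamma=a_sn^{1/3}$, they obtained

$$\gamma_{\max}\simeq0.0498\,T^*,\qquad f_{\max}\simeq1-0.1005\,(T^*)^{3/2}.\tag{1}$$

This is the maximum of an approximate formula over one family of interactions. We ask for the maximum of the exact condensate fraction over all interactions.

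Exact upper bounds on $f$ go back to Bogoliubov's inequality and the $1/k^2$ theorem [3]. The strongest interaction-independent bound we know of is due to Roepstorff [4]. For the fraction defined by the anomalous average, it reads

$$1-f\ge2^{-3/2}b_0\,(fT^*)^{3/2}.\tag{2}$$

Pitaevskii and Stringari [5] derived a complementary bound from the uncertainty principle, which requires the structure factor as input. Leggett's bound [6] depends on the strength of the potential.

For given potentials, Bogoliubov theory has been justified in mean-field and Gross-Pitaevskii limits, including at positive temperature [7–10]. Recent preprints establish, in the thermodynamic limit, condensation of dilute hard spheres at a positive temperature and their depletion at $T=0$ [11]. These works do not optimize over the interaction.

We consider $N$ spinless bosons in a periodic cube of side $L$. Energies are measured in units of $k_BT$ and lengths in units of $\hbar/\sqrt{mk_BT}$. The side of the box is then $\ell$, with $\ell^3=N(T^*)^{3/2}$, and

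$$H=K+W(x_1,\dots,x_N),\qquad K=\sum_k s_kN_k,\qquad s_k=\frac{k^2}{2}.\tag{3}$$

Here $N_k=a_k^\dagger a_k$ and $k\in(2\pi/\ell)\mathbb Z^3$. The potential $W$ is any real symmetric function bounded below for which some state has finite energy. It may contain hard cores, attraction and many-body forces, and may depend on $N$, $L$ and $T$. Brackets denote canonical Gibbs averages. We set $f=\langle N_0\rangle/N$ and $N_+=N-N_0$.

### Bogoliubov occupation numbers

In Bogoliubov theory, a mode with kinetic energy $s$ and interaction energy $U$ has excitation energy $E=\sqrt{s^2+2sU}$. Its quantum and thermal occupations add up to

$$F(s,E)=\frac14\Big(\frac Es+\frac sE\Big)\coth\frac E2-\frac12 .\tag{4}$$

A contact interaction has $U=4\pi\gamma/T^*$ for all modes. The Popov formula of Ref. [2] can therefore be written as

$$1-f=\mathcal B(U)\,(T^*)^{3/2},\qquad \mathcal B(U)=\frac1{\sqrt2\,\pi^2}\int_0^\infty ds\,\sqrt s\;F\big(s,\sqrt{s^2+2sU}\big).\tag{5}$$

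The function $\mathcal B$ has exactly one critical point, a minimum (see Methods). This proves the two power laws in Eq. (1) within that approximation.

We now minimize each mode separately, and define

$$\Phi(s)=\min_{E>0}F(s,E).\tag{6}$$

The minimizer $E_*(s)$ is unique and exceeds $s$. With $E=E_*$ as a parameter and $U_*=(E_*^2-s^2)/2s$, the solution is

$$s=E\sqrt{\frac{\sinh E-E}{\sinh E+E}},\qquad U_*=\frac{E^2}{\sqrt{\sinh^2E-E^2}},\qquad \Phi=\frac{\cosh E+1}{2\sqrt{\sinh^2E-E^2}}-\frac12 .\tag{7}$$

The function $U_*(s)$ decreases strictly from $U_*(0)=\sqrt3$ and decays exponentially. The corresponding depletion coefficient is

$$b_*=\frac1{\sqrt2\,\pi^2}\int_0^\infty ds\,\sqrt s\;\Phi(s)\simeq0.0903 .\tag{8}$$

So far this is an optimization within an approximation. The main point of this paper is that $\Phi$ also constrains the exact many-body problem.

### Interaction-independent bound

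Let $D_k=\langle N_0-N_k\rangle$. For every $W$, $N$ and $\ell$, and every $k\ne0$ with $D_k>0$, we prove in the Methods that

$$\big\langle(N_0+1)N_k\big\rangle\ \ge\ D_k\,\Phi\Big(\frac{Ns_k}{D_k}\Big).\tag{9}$$

No assumption is made on the coupling strength or on the existence of quasiparticles.

Summing over momenta gives a bound on $f$. Along any sequence of systems with $N\to\infty$, $\ell\to\infty$ and $f$ bounded away from zero,

$$\liminf\ \frac{1-f}{(fT^*)^{3/2}}\ \ge\ b_* .\tag{10}$$

This includes the ordinary thermodynamic limit at any fixed $T^*$.

### Optimal interaction

Let $U(s)\ge0$ be continuous, with $U(0)>0$ and $(1+s)^2U(s)$ bounded. Take

$$W=\sum_{i<j}v(x_i-x_j),\qquad v(x)=\frac1N\sum_qU(s_q)\,e^{iq\cdot x}.\tag{11}$$

Put $E_k=\sqrt{s_k^2+2s_kU(s_k)}$. For $\ell\ge1$ and $N\ge\ell^{18}$, the exact Gibbs state satisfies

$$\Big|\langle N_+\rangle-\sum_{k\ne0}F(s_k,E_k)\Big|\le C\,\ell^3\Big(\frac{\ell^{18}}N\Big)^{1/5},\tag{12}$$

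where $C$ depends only on the function $U$. At fixed $\ell$, convergence of this kind is known [8,9]. We give a direct proof with explicit dependence on $\ell$.

The choice $U=U_*$ turns each term of the sum into $\Phi(s_k)$. In physical units this potential has Fourier transform

$$\hat v_*(q)=\frac{k_BT}{n}\,U_*\Big(\frac{\hbar^2q^2}{2mk_BT}\Big).$$

Its range is of the order of the thermal wavelength.

### Finite size effects

Equations (9) and (12) also match in a finite box. For every fixed $\ell\ge1$,

$$\lim_{N\to\infty}\ \inf_W\ \langle N_+\rangle=\sum_{k\ne0}\Phi(s_k),\tag{13}$$

and $v_*$ attains the limit. Thus many-body forces and strong coupling give no advantage over this weak pair potential.

## 1. Results

(i) *Upper bound at all temperatures.* In the thermodynamic limit, for any interaction, $f$ is at most the root of $1-f=b_*(fT^*)^{3/2}$. This is strictly stronger than Eq. (2) at every $T^*>0$. At the ideal-gas critical temperature it gives $f\lesssim0.69$, compared with $0.76$ from Eq. (2).

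(ii) *Largest condensate fraction.* If $\ell\to\infty$ and $N/\ell^{18}\to\infty$, so that $T^*\to0$, then Eqs. (10) and (12) give

$$\boxed{\ \sup_Wf=1-\big(b_*+o(1)\big)(T^*)^{3/2}\ }\tag{14}$$

and $v_*$ attains this asymptotic value. The constant in Eq. (10) is therefore best possible. Since $U_*$ is not constant, $b_*<\min\mathcal B$ strictly, so $v_*$ exceeds the maximum in Eq. (1).

| | coefficient of $(T^*)^{3/2}$ in $1-f$ | ratio to ideal gas |
|---|---|---|
| Ideal gas | 0.1659 | 1 |
| Best contact interaction, Popov approximation [2] | 0.1005 | 0.606 |
| **Best of all interactions, Eq. (14)** | **0.0903** | **0.544** |
| Earlier bound [4] | 0.0586 | 0.354 |

(iii) *Non-monotonicity of the exact condensate fraction.* Consider the potentials $\kappa v_*$, with $\kappa>0$. By Eq. (12), at fixed $\ell\ge1$ the exact depletion converges as $N\to\infty$ to a sum of terms $F$. Every term decreases strictly for $\kappa<1$ and increases strictly for $\kappa>1$. The limiting curve has a single optimum, at $\kappa=1$ for every box size.

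(iv) *Uniqueness of the optimal spectrum.* Fix $\ell\ge1$, and let $W_N$ be any sequence of bounded potentials attaining the limit (13). Let $S(k,\omega)$ be the dynamic structure factor. For each $k\neq0$, the normalized $f$-sum weight $\omega(1-e^{-\omega})S(k,\omega)\,d\omega$ on $\omega>0$ converges weakly to a point mass at $E_*(s_k)$. This dispersion has a sound velocity given by $mc_s^2=\sqrt3\,k_BT$, whereas Eq. (1) corresponds to $mc_s^2\simeq0.63\,k_BT$.

## 2. Discussion

The bound has a simple origin. Particle conservation forces the phase of the condensate to have a large static response. If that response lies at high frequency, the phase fluctuations are large. If it lies at low frequency, the uncertainty principle forces large thermal fluctuations of the amplitude. Both quadratures contribute to $\langle N_k\rangle$, and the best compromise is a single mode at $E_*$.

It follows that, at low temperature, interactions can remove at most about 46% of the thermal cloud of the ideal gas. The contact interaction of Ref. [2] removes about 39%.

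The two halves of Eq. (14) have different ranges of validity. The bound holds in the thermodynamic limit. Its attainment is proved for $N\gg\ell^{18}$, with an exponent we have not optimized. Bogoliubov theory predicts that $v_*$ remains asymptotically optimal when the thermodynamic limit is taken before $T^*\to0$, but we do not prove this. We also do not claim that Eq. (10) is saturated when $f$ is far from one.

In conclusion, the maximum found in Ref. [2] has an exact counterpart for arbitrary interactions. Its constant, a potential that attains it, and the excitation spectrum it requires are all given by Eq. (7).

## 3. Methods

### Properties of the occupation function

Differentiating Eq. (4) gives

$$\partial_EF=\frac{E^2+s^2}{4sE^2}\coth\frac E2\,\Big[\frac{E^2-s^2}{E^2+s^2}-\frac E{\sinh E}\Big].$$

The bracket increases strictly with $E$, is negative for $E\le s$, and tends to one. Hence $F$ decreases up to a unique $E_*>s$ and increases afterwards. Setting the bracket to zero gives Eq. (7), in which $s$ increases with $E$. The function $U_*^{-2}=(\sinh^2E-E^2)/E^4$ is a power series in $E^2$ with positive coefficients and constant term $1/3$. This gives the stated monotonicity of $U_*$.

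Writing $E=rs$, we have

$$\Phi(s)+\tfrac12=\min_{r>0}\ \tfrac14\,(r+r^{-1})\coth(rs/2).\tag{15}$$

Thus $\Phi$ is decreasing, and

$$\frac1{e^{2s}-1}<\Phi(s)<\frac1{e^s-1}.\tag{16}$$

The upper bound follows by taking $r=1$. For the lower bound, use $\coth(rs/2)\ge\coth s$ if $r\le2$, and $r\coth(rs/2)\ge2\coth s$ if $r\ge2$. Integrating Eq. (16) gives $2^{-3/2}b_0<b_*<b_0$.

For the contact interaction, differentiate Eq. (5) and substitute $s=U\sigma$. With $u=\frac U2\sqrt{\sigma^2+2\sigma}$,

$$\sqrt U\,\mathcal B'(U)=\frac1{\sqrt2\,\pi^2}\int_0^\infty\frac{d\sigma}{\sqrt\sigma\,(\sigma+2)^2}\Big[u\coth u-(1+\sigma)\frac{u^2}{\sinh^2u}\Big].$$

The bracket increases strictly with $U$, from $-\sigma$ to $+\infty$. Hence $\mathcal B'$ has exactly one zero, where it changes from negative to positive.

The decimal value of $b_*$ is not used in any proof. To evaluate it, write the integral in Eq. (8) as $\int_0^\infty g\,dE$, with

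$$g=s^{3/2}\,\Phi\,\Big[\frac1E+\frac{E\cosh E-\sinh E}{\sinh^2E-E^2}\Big].$$

This function is even and analytic on the real axis, so the trapezoidal rule converges rapidly. Evaluation by hand at $E=0,1,\dots,10$ gives

$$0.5373,\ 0.4635,\ 0.2963,\ 0.1431,\ 0.0565,\ 0.0204,\ 0.0073,\ 0.0027,\ 0.0010,\ 0.0004,\ 0.0001.$$

Steps one and two both give $1.260$ for the integral, whence $b_*\simeq0.0903$.

### Derivation of the exact bound

It suffices to treat bounded $W$. Indeed, for $H_M=K+\min(W,M)$ the Feynman-Kac kernels of $e^{-H_M/2}$ decrease with $M$ and are square integrable. They converge in Hilbert-Schmidt norm to the kernel of $e^{-H/2}$, where $H$ is defined by its quadratic form. The Gibbs states therefore converge in trace norm, and Eq. (9) passes to the limit.

Fix $k\ne0$, and write $s=s_k$, $D=D_k$ and $M_k=\langle(N_0+1)N_k\rangle$. Define the amplitude, phase and density operators

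$$X=a_k^\dagger a_0+a_0^\dagger a_{-k},\qquad Y=a_k^\dagger a_0-a_0^\dagger a_{-k},\qquad \rho_k=\sum_je^{ik\cdot x_j}.$$

Direct computation gives $[X^\dagger,Y]=[\rho_k^\dagger,Y]=2N_0-N_k-N_{-k}$. Since $H$ is real, the Gibbs state is invariant under complex conjugation, which exchanges $N_k$ and $N_{-k}$. With the notation $\|A\|^2=\langle A^\dagger A+AA^\dagger\rangle$, we obtain

$$\langle[X^\dagger,Y]\rangle=\langle[\rho_k^\dagger,Y]\rangle=2D,\qquad \|X\|^2+\|Y\|^2=8M_k+4D.\tag{17}$$

The second identity follows from the parallelogram law and $\|a_0^\dagger a_k\|^2=2M_k+D$.

Let $\mathcal E_\nu$ and $p_\nu$ be the eigenvalues of $H$ and their Gibbs weights. For each pair of eigenstates put

$$u=\tfrac12(\mathcal E_\mu-\mathcal E_\nu),\qquad w=(p_\nu-p_\mu)/u>0,$$

with $w=2p_\nu$ if $u=0$. Below, $\sum$ runs over all pairs, and $A$ stands for the matrix element $A_{\mu\nu}$. Since $p_\mu+p_\nu=w\,u\coth u$,

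$$\langle[A^\dagger,B]\rangle=\sum w\,u\,\bar AB,\qquad \langle\{A^\dagger,B\}\rangle=\sum w\,u\coth u\,\bar AB.\tag{18}$$

The potential commutes with $\rho_k$. The $f$-sum rule $[\rho_k^\dagger,[H,\rho_k]]=2Ns$ therefore holds for every $W$, and reads $\sum w\,u^2|\rho_k|^2=Ns$.

Set $\chi=\sum w|Y|^2$. Applying the Cauchy-Schwarz inequality to the two commutators in Eq. (17) gives

$$4D^2\le Ns\,\chi,\tag{19}$$

$$4D^2\le\|X\|^2\sum w\,u\tanh u\,|Y|^2.\tag{20}$$

These are Bogoliubov's inequality [3] and the thermal uncertainty inequality of Pitaevskii and Stringari [5]. We link them through a convexity argument on the spectral measure, a technique going back to Falk and Bruch [12].

We claim that $u\tanh u$ is a strictly concave function of $u\coth u$. With $z=2u>0$,

$$\frac{d(u\tanh u)}{d(u\coth u)}=\frac{1+h}{1-h},\qquad h=\frac{z\cosh z-\sinh z}{\sinh z\cosh z-z}.$$

The numerator and denominator of $h$ vanish at $z=0$. The ratio of their derivatives is $z/(2\sinh z)$, which decreases strictly from $1/2$. By the monotone form of l'Hôpital's rule, so does $h$. This proves the claim.

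Define $u_0\ge0$ by $\|Y\|^2=\chi\,u_0\coth u_0$. Jensen's inequality for the probability weights $w|Y|^2/\chi$ gives

$$\sum w\,u\tanh u\,|Y|^2\le\chi\,u_0\tanh u_0 .\tag{21}$$

In particular $u_0>0$, by Eq. (20). Put $r=\chi u_0/2D$ and $\tilde s=Ns/D$. Then

- $\|Y\|^2=2Dr\coth u_0$, by definition;
- $\|X\|^2\ge2Dr^{-1}\coth u_0$, by Eqs. (20) and (21);
- $u_0\le r\tilde s/2$, by Eq. (19).

Inserting these into Eq. (17) and using Eq. (15),

$$\frac{M_k}D+\frac12\ \ge\ \frac14\Big(r+\frac1r\Big)\coth u_0\ \ge\ \frac14\Big(r+\frac1r\Big)\coth\frac{r\tilde s}2\ \ge\ \Phi(\tilde s)+\frac12 .\tag{22}$$

This is Eq. (9).

### Summation over momenta

Because $N_0+N_+=N$ is fixed,

$$\sum_{k\ne0}M_k=(\langle N_0\rangle+1)\langle N_+\rangle-\operatorname{Var}N_0\le(fN+1)(1-f)N.$$

To prove Eq. (10), pass to a subsequence on which $f\to f_\infty>0$. Fix $0<\delta<f_\infty/2$ and set $\phi=f_\infty-2\delta$.

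At most $1/\delta$ momenta have $\langle N_k\rangle>\delta N$. All the others eventually have $D_k\ge\phi N$. The right side of Eq. (9) increases with $D_k$, and each omitted term $\Phi(s_k/\phi)$ is at most $\ell^2$ by Eq. (16). Hence

$$(f+N^{-1})(1-f)N\ \ge\ \phi\Big[\sum_{k\ne0}\Phi(s_k/\phi)-\frac{\ell^2}\delta\Big]=\big(b_*+o(1)\big)\phi^{5/2}\ell^3 .$$

The last step is the convergence of Riemann sums for a decreasing integrable radial function. Using $\ell^3/N=(T^*)^{3/2}$ and letting $\delta\to0$ proves Eq. (10).

At fixed $\ell$, consider any sequence with $\langle N_+\rangle$ bounded. Then $D_k/N\to1$. Since $M_k\le(N+1)\langle N_k\rangle$, Eq. (9) gives

$$\liminf_{N\to\infty}\langle N_k\rangle\ge\Phi(s_k).\tag{23}$$

Fatou's lemma yields the lower bound in Eq. (13). The upper bound is Eq. (12) with $U=U_*$.

### Depletion for the pair potential

Throughout this subsection, $C$ and $c$ are positive constants depending only on $U$. We write $U_q=U(s_q)$, $\mathcal N=N_++1$ and $\eta=\ell^9/\sqrt N\le1$. Up to an additive constant,

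$$W=\frac1{2N}\sum_{q\ne0}U_q\,\rho_q^\dagger\rho_q\ge0,\qquad \sum_{q\ne0}U_q\le C\ell^3.$$

*One-body estimates.* Let $b$ be a one-particle operator of norm at most $C$ with $\langle0|b|0\rangle=0$, and let $\hat b=\sum_jb_j$. With $Q=1-|0\rangle\langle0|$, we can write

$$\hat b=a_0^\dagger a(g_1)+a^\dagger(g_2)a_0+\widehat{QbQ},$$

where $g_1$ and $g_2$ are orthogonal to the constant function. The three terms change $N_+$ by $-1$, $1$ and $0$, and the last is bounded by $CN_+$. For two such operators and any state vector $\psi$, it follows that

$$|\hat b\psi|\le C\sqrt N\,|\mathcal N^{1/2}\psi|,\qquad |\hat b\,\hat b'\psi|\le CN\,|\mathcal N\psi|,\tag{24}$$

where $|\cdot|$ is the Hilbert space norm.

*Moment bounds.* The fully condensed state has energy $\frac12\sum U_q$, so $\operatorname{Tr}e^{-H}\ge e^{-C\ell^3}$. Since $H\ge K$,

$$\operatorname{Tr}e^{-H/2}\le\prod_{k\ne0}(1-e^{-s_k/2})^{-1}\le e^{C\ell^3}.$$

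Hence $\langle e^{H/2}\rangle\le e^{C\ell^3}$, which gives $\langle K\rangle\le C\ell^3$ and $\langle H^2\rangle\le C\ell^6$.

To bound $\langle\mathcal N^2\rangle$ we use a commutator argument in the spirit of Ref. [7]. By Eq. (24),

$$\operatorname{Re}\langle N_+\rho_q^\dagger\rho_q\rangle=\langle\rho_q^\dagger N_+\rho_q\rangle+\operatorname{Re}\langle[N_+,\rho_q^\dagger]\rho_q\rangle\ge-CN\langle\mathcal N\rangle.$$

Also $N_+K\ge2\pi^2\ell^{-2}N_+^2$. Therefore

$$2\pi^2\ell^{-2}\langle N_+^2\rangle\le\langle N_+^2\rangle^{1/2}\langle H^2\rangle^{1/2}+C\ell^3\langle\mathcal N\rangle,$$

and so

$$\langle\mathcal N^2\rangle\le C\ell^{10}.\tag{25}$$

*Equations of motion.* We have $[K,X]=sY$ and $[K,Y]=sX$. For $B=X$ or $Y$,

$$[W,B]=\frac1{2N}\sum_{q\ne0}U_q\big\{\rho_q,[\rho_q^\dagger,B]\big\}.$$

The operators $\rho_q$, $[\rho_q^\dagger,X]$ and $[\rho_q^\dagger,Y]-2N\delta_{qk}$ are all of the type $\hat b$ above. Moreover, $\rho_k-X=\widehat{Qe^{ik\cdot x}Q}$ is bounded by $N_+$. Equations (24) and (25), applied to the remainders and their adjoints, give

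$$[H,X]=sY+R_X,\qquad[H,Y]=(s+2U_k)X+R_Y,\qquad\|R_X\|+\|R_Y\|\le C\ell^8,\tag{26}$$

uniformly in $k$.

*Fluctuations.* Suppose that $[H,B]=\omega B+R$. Then $R_{\mu\nu}=(2u-\omega)B_{\mu\nu}$. Equation (18) and the bound $|\tanh u-\tanh(\omega/2)|\le|u-\omega/2|$ imply

$$\big|\langle[A^\dagger,B]\rangle-\tanh(\omega/2)\,\langle\{A^\dagger,B\}\rangle\big|\le\tfrac12\|A\|\,\|R\|.\tag{27}$$

Now set $r=E_k/s$ and $t=\tanh(E_k/2)$. We have $r\le C\ell$, and $tr\ge c$ because $U(0)>0$.

By Eq. (26), the operators $B_\pm=rX\pm Y$ satisfy the hypothesis of Eq. (27), with $\omega=\pm E_k$ and $\|R\|\le C\ell^9$. Add the two resulting relations for $A=Y$, and subtract them for $A=X$. This gives

$$\big|t\|Y\|^2-2rD\big|\le C\ell^9\|Y\|,\qquad\big|tr\|X\|^2-2D\big|\le C\ell^9\|X\|.$$

Each of the quantities $y^2=t\|Y\|^2/(2rN)$ and $y^2=tr\|X\|^2/(2N)$ thus obeys $|y^2-D/N|\le C\eta y$. Equation (25) gives $D/N=1+O(\eta)$, so both are $1+O(\eta)$. By Eq. (17), with $F_k=F(s_k,E_k)$,

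$$\big|M_k/N-F_k\big|\le C\eta\,(F_k+1).\tag{28}$$

*Sum over modes.* Equation (4) gives $F_k\le C/s_k$ for $s_k\le1$, and $F_k\le C(U_k^2/s_k^2+e^{-s_k})$ for $s_k\ge1$. Hence $\sum F_k\le C\ell^3$.

Let $\Lambda\ge1$. At most $C\ell^3\Lambda^{3/2}$ nonzero momenta have $s_k\le\Lambda$, and for these we use Eq. (28). The identity $(N+1)\langle N_k\rangle=M_k+\langle N_+N_k\rangle$ converts $M_k$ into $\langle N_k\rangle$, with an additional total error of at most $\langle N_+^2\rangle/N\le C\eta$.

The remaining momenta contribute at most $\langle K\rangle/\Lambda\le C\ell^3/\Lambda$ to $\langle N_+\rangle$, and at most $C\ell^3/\Lambda$ to $\sum F_k$. Altogether,

$$\Big|\langle N_+\rangle-\sum_{k\ne0}F_k\Big|\le C\ell^3\big(\eta\Lambda^{3/2}+\Lambda^{-1}\big).$$

Choosing $\Lambda=\eta^{-2/5}$ proves Eq. (12).

### Uniqueness of the optimal spectrum

Suppose that $\langle N_+\rangle\to\sum\Phi(s_k)$ at fixed $\ell$. By Eq. (23), $\langle N_k\rangle\to\Phi(s_k)$ for every $k\ne0$. Then $M_k/D\to\Phi(s)$ and $\tilde s\to s$, so every inequality in Eq. (22) becomes an equality in the limit.

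The minimum in Eq. (6) is unique, and $F$ diverges as $E\to0$ or $E\to\infty$. It follows that $r\tilde s\to E_*(s)$, and then that $2u_0\to E_*(s)$.

Saturation of the first inequality in Eq. (22) forces the gap in Eq. (21), divided by $\chi$, to vanish. By strict concavity, the probability weights $w|Y|^2/\chi$ concentrate at $2|u|=E_*(s)$.

Finally, $Ns\chi/(4D^2)=r\tilde s/(2u_0)\to1$, so Eq. (19) is saturated as well. The square roots of the probability weights $w|Y|^2/\chi$ and $w\,u^2|\rho_k|^2/(Ns)$ therefore have overlap tending to one. Their total variation distance tends to zero. The second set of weights, as a distribution of $\omega=2|u|$, is the normalized $f$-sum weight. This proves result (iv).
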